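\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm} \theoremstyle{definition}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Direct Proof of the Formula for Security Performance
of Universal Secure Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurihara, Uyematsu and Matsumoto showed that the universal equivocation
of nested coset coding is determined by the relative
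dimension/intersection profile (RDIP) of the dual codes. The known
proofs compute two entropies, subtract them, and convert the result into
dimensions of dual codes. This paper gives a proof without that
computation. A single extension of a basis splits the wiretapper's
observation into linear equations in the message and noise independent
of the message. The RDIP is, by its definition, the largest possible
number of independent equations. The same splitting gives the exact
leakage for every message distribution and the exact level of strong
security. A short proof of the criterion for universal error correction
is also included. Only elementary linear algebra is used.
\end{abstract}

\section{Introduction}\label{sect:intro}
In \textit{secure network coding} \cite{CY}, a secret message is encoded
into $n$ packets, the network forwards linear combinations of these
packets, and a wiretapper reads $\mu$ of the combinations. Silva and
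Kschischang \cite{SK11} used rank-metric codes to obtain guarantees that
are \textit{universal}, meaning that they hold for every network code.

Kurihara, Uyematsu and Matsumoto \cite{KUM} treated an arbitrary pair of
linear codes $\C_2\subsetneq\C_1$ carrying a message of $l$ symbols.
Their main theorem \cite[Theorem 16]{KUM} states that the
\textit{universal equivocation}, the least uncertainty that $\mu$ tapped
links can leave about the message, is
\begin{equation}
\Theta_\mu=l-K_{R,\mu}(\C_2^\perp,\C_1^\perp).\label{eq:main}
\end{equation}
Here $K_{R,\mu}$ is the \textit{relative dimension/intersection profile}
(RDIP). They also described strong security and error correction by the
\textit{relative generalized rank weight} (RGRW). An extended account
appears in \cite{KMU}.

The proof of (\ref{eq:main}) in \cite{KUM} uses the chain rule, two
conditional entropies taken from \cite{ZZ}, a monotonicity theorem for
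the RDIP, and a lemma of Stichtenoth \cite{St}. The simplest published
proof known to us is that of Mart\'inez-Pe\~nas and Matsumoto
\cite[Prop.~4]{MM16}, \cite{MM18}, which is written for matrix codes and
on which the recent $q$-polymatroid treatment \cite{BDFH} relies. For a
message $S$ and an observation $W$, it evaluates $H(W)$ and $H(W|S)$ by
two rank--nullity computations and identifies the kernel of the
observation map with an orthogonal complement $V^\perp$. It ends with a
dimension count, which amounts to applying the duality identity
\[
\dim(\C\cap V^\perp)=\dim\C-\dim V+\dim(\C^\perp\cap V)
\]
to each of the two codes. The same subtraction of entropies, with ranks
in place of kernels, is found in \cite[Lemma 3]{CYS} and in the proof of
\cite[Prop.~19]{KUM}.

This paper proves (\ref{eq:main}) by identifying what the wiretapper
learns. A linear combination of packets whose coefficient vector lies in
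$\C_2^\perp$ is an equation in the message, and the equation is trivial
exactly when the vector lies in $\C_1^\perp$. After these combinations
are set aside, the rest of the observation is noise. The RDIP then counts
the equations. The argument consists of one basis extension and one use
of rank--nullity. It needs no entropy of the observation, no chain rule,
no duality identity and no monotonicity theorem. It also proves more,
since the splitting is valid for every distribution of the message. The
complete proof is Lemma~\ref{lma:descent}, Lemma~\ref{lma:split} and
Theorem~\ref{thm:main}.

The individual ideas are familiar. Reading dual codewords as equations
for a secret goes back to Massey \cite{Ma}, and masking by a uniformly
chosen coset element is the principle of Ozarow and Wyner \cite{OW}.
Mojahedian et al.\ \cite{MGA} use the fact that a linear scheme which
leaks reveals a linear function of the message. Closest to our argument,
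Tavakoli et al.\ \cite{TNB} extract the leaked equations of a binary
scheme by extending a basis, after finding their number by subtracting
entropies. What is contributed here is the use of the splitting as the
whole proof.

We also treat the other two performance theorems of \cite{KUM}, again
without using any of its lemmas. The quantity in \cite[Theorem 20]{KUM}
is shown to be an attained level of strong security, although
Example~\ref{ex:gap} shows that it need not be the largest one. The
largest level was already expressed by RGRWs in \cite{KMU}, so we claim
no priority for determining it. The error correction criterion
\cite[Theorem 26]{KUM} is proved by the standard rank argument of
\cite[Theorem 2]{SK11} and \cite[Theorem 9]{MP}.

Sect.~\ref{sect:prelim} fixes the notation and the network model.
Sect.~\ref{sect:measures} recalls the coding scheme and its performance
measures. Sect.~\ref{sect:param} recalls the RDIP and the RGRW and proves
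the two facts about them that we need. Sect.~\ref{sect:security} proves
(\ref{eq:main}) and the results on strong security, and
Sect.~\ref{sect:error} deals with error correction.

\section{Preliminary}\label{sect:prelim}
\subsection{Basic Notations}
We write $\F=\mathbb{F}_{q^m}$, where $m\geq1$ is arbitrary, and measure
entropies to the base $q^m$. Vectors are rows. Linear notions are taken
over $\F$ unless $\Fq$ is mentioned. The dual of a code
$\C\subseteq\F^n$ is
$\C^\perp=\{v\in\F^n: vx\T=0\text{ for all }x\in\C\}$.

The row space over $\F$ of a matrix $B$ is denoted by $V_B$. For a
subspace $V\subseteq\F^n$, let $V^q$ be its image under the coordinatewise
$q$-th power. Let $\Gamma$ be the set of subspaces with $V^q=V$, and let
$\Gamma_i$ consist of those of dimension $i$.

For a vector $x$ over $\F$, $\wt(x)$ is the number of its nonzero
coordinates, and the \textit{rank weight} $\rk(x)$ is the dimension over
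$\Fq$ of the $\Fq$-span of its coordinates.

\subsection{Linear Network Coding}
A packet is an element of $\F$, and the source sends $X\in\F^n$. Every
link carries an $\Fq$-linear combination of the coordinates of $X$. Thus
$\mu$ tapped links give $BX\T$ for some $B\in\Fq^{\mu\times n}$. When $t$
error packets $Z\in\F^t$ are injected, a sink with $N$ incoming links
receives
\begin{equation}
Y\T=AX\T+DZ\T,\label{eq:channel}
\end{equation}
where $A\in\Fq^{N\times n}$ and $D\in\Fq^{N\times t}$. As in \cite{KUM},
the sink knows $A$, but neither $D$ nor $Z$.

\section{Nested Coset Coding and Its Universal Performance Measures}
\label{sect:measures}
The definitions in this section are those of \cite{KUM}.

\begin{definition}[Nested Coset Coding]
Fix linear codes $\C_2\subsetneq\C_1\subseteq\F^n$ and a linear
isomorphism $\psi:\F^l\to\C_1/\C_2$. Given the message $S\in\F^l$, the
transmitted vector $X$ is uniform on the coset $\psi(S)$.
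\end{definition}

The message is uniform on $\F^l$ unless we say otherwise.

\begin{definition}[Universal Equivocation]
For $0\leq\mu\leq n$,
\[
\Theta_\mu\triangleq\min_{B\in\Fq^{\mu\times n}}H(S|BX\T).
\]
\end{definition}

\begin{definition}[Universal Strong Security]\label{def:strong}
The scheme is \textit{universally $\omega$-strongly secure} if
$S_\Z=(S_i)_{i\in\Z}$ is independent of $BX\T$ whenever
$\Z\subseteq\{1,\dots,l\}$ and $B$ is a matrix over $\Fq$ with $n$ columns
and $\omega-|\Z|+1$ rows. The largest such $\omega$ is denoted by
$\Omega$.
\end{definition}

\begin{definition}[Universal Error Correction]
Let $t\geq0$, $0\leq\rho\leq n$ and $N\geq n-\rho$. The scheme is
\textit{universally $t$-error-$\rho$-erasure-correcting} if, for each
$A\in\Fq^{N\times n}$ of rank at least $n-\rho$, no vector $Y$ can arise
in (\ref{eq:channel}) from two different messages.
\end{definition}

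The condition $N\geq n-\rho$ only ensures that such an $A$ exists.

\section{The Parameters of Linear Codes and Their Properties}
\label{sect:param}
\subsection{Definition}
\begin{definition}[RDIP and RGRW \cite{KUM}]
For linear codes $\D_2\subsetneq\D_1\subseteq\F^n$, put
$g(V)=\dim(\D_1\cap V)-\dim(\D_2\cap V)$. For $0\leq i\leq n$ and
$0\leq j\leq\dim(\D_1/\D_2)$, the RDIP and the RGRW are
\begin{align*}
K_{R,i}(\D_1,\D_2)&\triangleq\max\{g(V):V\in\Gamma_i\},\\
M_{R,j}(\D_1,\D_2)&\triangleq\min\{\dim V:V\in\Gamma,\ g(V)\geq j\}.
\end{align*}
\end{definition}

\subsection{Basic Properties}
The first lemma is due to Stichtenoth \cite[Lemma 1]{St}. We give the
standard proof by echelon forms.

\begin{lemma}\label{lma:descent}
$\Gamma_i=\{V_B: B\in\Fq^{i\times n}\text{ has rank }i\}$.
\end{lemma}
\begin{IEEEproof}
If $B$ is over $\Fq$, then $(uB)^q=u^qB$, so $V_B^q=V_B$. Conversely, let
$B$ be the reduced row echelon generator matrix of $V\in\Gamma_i$.
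Raising its entries to the $q$-th power gives the reduced row echelon
generator matrix of $V^q=V$. This matrix is unique, so the entries of $B$
lie in $\Fq$.
\end{IEEEproof}

The second lemma is not needed for (\ref{eq:main}). Its second assertion
is \cite[Lemma 11]{KUM}, and the proof is the rank support argument found
in \cite{MP,MM16}.

\begin{lemma}\label{lma:rank}
A vector $x\in\F^n$ has $\rk(x)\leq r$ if and only if $x\in V_B$ for some
$B\in\Fq^{r\times n}$. Consequently,
\[
M_{R,1}(\D_1,\D_2)=\min\{\rk(x):x\in\D_1\setminus\D_2\}.
\]
\end{lemma}
\begin{IEEEproof}
An equation $x=uB$ with $B\in\Fq^{r\times n}$ says precisely that the
coordinates of $x$ lie in the $\Fq$-span of $u_1,\dots,u_r$. This is the
first assertion. By Lemma~\ref{lma:descent}, $\rk(x)$ is therefore the
least dimension of a member of $\Gamma$ containing $x$. Finally,
$g(V)\geq1$ means that $V$ meets $\D_1\setminus\D_2$.
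\end{IEEEproof}

\section{Universal Security Performance against a Wiretapper}
\label{sect:security}
\subsection{Universal Equivocation}
For $v\in\C_2^\perp$, the linear form $x\mapsto vx\T$ is constant on each
coset of $\C_2$. Hence there is a unique $\lambda(v)\in\F^l$ such that
\begin{equation}
vx\T=\lambda(v)s\T\quad\text{for all }s\in\F^l,\ x\in\psi(s).
\label{eq:lambda}
\end{equation}
The map $\lambda:\C_2^\perp\to\F^l$ is linear. Its kernel is
$\C_1^\perp$, because the cosets $\psi(s)$ cover $\C_1$. For a matrix $B$
with $n$ columns, define
\[
L_B\triangleq\lambda(\C_2^\perp\cap V_B),\qquad
E_B\triangleq(aS\T)_{a\in L_B}.
\]
We call two random variables \textit{equivalent} if each is a function of
the other.

\begin{lemma}[Equations and Noise]\label{lma:split}
For every distribution of $S$, the observation $BX\T$ is equivalent to a
pair $(E_B,R)$ in which $R$ is independent of $S$.
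\end{lemma}
\begin{IEEEproof}
Extend a basis of $\C_2^\perp\cap V_B$ to a basis of $V_B$ by vectors
$w_1,\dots,w_r$. Knowing $BX\T$ is the same as knowing $vX\T$ for all $v$
in this basis. By (\ref{eq:lambda}), the first group of values is
equivalent to $E_B$. Let $R=(w_1X\T,\dots,w_rX\T)$ be the second group.

The map $x\mapsto(w_1x\T,\dots,w_rx\T)$ sends $\C_2$ onto $\F^r$.
Otherwise its image would lie in a hyperplane, and a nontrivial
combination of the $w_j$ would lie in $\C_2^\perp\cap V_B$, contrary to
their choice. So $R$ is uniform on $\F^r$, whichever coset of $\C_2$ the
vector $X$ is drawn from.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For $0\leq\mu\leq n$, we have
$\Theta_\mu=l-K_{R,\mu}(\C_2^\perp,\C_1^\perp)$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lma:split}, conditioning the uniform vector $S$ on $BX\T$
imposes exactly $\dim L_B$ independent linear equations on it. Hence
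$H(S|BX\T)=l-\dim L_B$. Since $\ker\lambda=\C_1^\perp$,
\begin{equation}
\dim L_B=\dim(\C_2^\perp\cap V_B)-\dim(\C_1^\perp\cap V_B).
\label{eq:count}
\end{equation}
Replacing a redundant row of $B$ by an independent one can only enlarge
$L_B$. So the maximum of (\ref{eq:count}) over $\Fq^{\mu\times n}$ is
attained at rank $\mu$, and by Lemma~\ref{lma:descent} it equals
$K_{R,\mu}(\C_2^\perp,\C_1^\perp)$.
\end{IEEEproof}

This completes the proof of (\ref{eq:main}). The next corollary contains
\cite[Corol.~18 and Prop.~19]{KUM}.

\begin{corollary}
For every distribution of $S$,
\[
I(S;BX\T)=H(E_B)\leq\dim L_B,
\]
with equality for uniform $S$. For uniform $S$ and $1\leq j\leq l$, the
least $\mu$ for which some $B\in\Fq^{\mu\times n}$ gives
$I(S;BX\T)\geq j$ is $M_{R,j}(\C_2^\perp,\C_1^\perp)$.
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lma:split}, $I(S;BX\T)=I(S;E_B)=H(E_B)$, and $E_B$ is
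equivalent to $\dim L_B$ linearly independent forms in $S$. The last
assertion follows from (\ref{eq:count}) and Lemma~\ref{lma:descent},
since redundant rows of $B$ can be deleted.
\end{IEEEproof}

Neither Lemma~\ref{lma:split} nor (\ref{eq:count}) uses the subfield.
Applied to codes of length $mn$ over $\Fq$, they also give the leakage
formula for matrix codes in \cite[Prop.~4]{MM16}.

\subsection{Universal Strong Security}
Since the leaked equations are known, we can read off which parts of the
message they involve.

\begin{theorem}\label{thm:strong}
The largest level of universal strong security is
\[
\Omega=\min_{v\in\C_2^\perp\setminus\C_1^\perp}
\{\wt(\lambda(v))+\rk(v)\}-2.
\]
\end{theorem}
\begin{IEEEproof}
If $L_B$ contains a nonzero $a$ supported in $\Z$, then $aS\T$ is a
nonconstant function of both $S_\Z$ and $BX\T$, so these are dependent.
If it does not, a basis of $L_B$ and the unit vectors indexed by $\Z$ are
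together linearly independent. Then $S_\Z$ is independent of $E_B$, and
so of $BX\T$ by Lemma~\ref{lma:split}.

By Lemma~\ref{lma:rank}, $\omega$-strong security therefore fails exactly
when there are $\Z$ and $v\in\C_2^\perp\setminus\C_1^\perp$ such that
$\lambda(v)$ is supported in $\Z$ and $\rk(v)\leq\omega-|\Z|+1$. The
smallest choice of $\Z$ is the support of $\lambda(v)$, so the condition
for failure is $\wt(\lambda(v))+\rk(v)\leq\omega+1$ for some such $v$.
\end{IEEEproof}

To compare this with \cite[Theorem 20]{KUM}, let
$\C'=\{[s,x]:s\in\F^l,\ x\in\psi(s)\}$. For $1\leq i\leq l$, deleting the
$i$-th coordinate from all words of $\C'$ gives a code $\D_{1,i}$.
Deleting it from the words with $s_i=0$ gives a subcode $\D_{2,i}$, which
is proper because $x$ determines $s$. The value given in \cite{KUM} is
\[
\Omega_0\triangleq\min_{1\leq i\leq l}
M_{R,1}(\D_{2,i}^\perp,\D_{1,i}^\perp)-1.
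\]

\begin{corollary}\label{coro:strong}
The scheme is universally $\Omega_0$-strongly secure, that is,
$\Omega_0\leq\Omega$.
\end{corollary}
\begin{IEEEproof}
Let $v$ attain the minimum in Theorem~\ref{thm:strong}, put
$a=\lambda(v)$, and choose $i$ with $a_i\neq0$. Let $y$ be $[-a,v]$ with
its $i$-th coordinate deleted. By (\ref{eq:lambda}), the inner product of
$y$ with the word of $\D_{1,i}$ coming from $[s,x]$ is $a_is_i$. Hence
$y\in\D_{2,i}^\perp\setminus\D_{1,i}^\perp$, and Lemma~\ref{lma:rank}
gives
\[
\Omega_0+1\leq\rk(y)\leq\wt(a)-1+\rk(v)=\Omega+1.
\]
\end{IEEEproof}

The inequality can be strict, so \cite[Theorem 20]{KUM} has to be read as
a guarantee and not as a formula for the largest level.

\begin{example}\label{ex:gap}
Let $q=m=n=l=2$ and $\F=\{0,1,\alpha,\alpha^2\}$. Take $\C_1=\F^2$ and
$\C_2=\{0\}$, and define $\psi$ by the invertible relations
\[
S_1=X_1+\alpha X_2,\qquad S_2=X_1+\alpha^2X_2.
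\]
If $\wt(\lambda(v))=1$, then $v$ is a nonzero multiple of $[1,\alpha]$ or
$[1,\alpha^2]$, so $\rk(v)=2$. Every other nonzero $v$ has
$\wt(\lambda(v))=2$ and $\rk(v)\geq1$. Thus $\Omega=1$. On the other
hand, $X_2=S_1+S_2$, so $v=[0,1]$ has $\lambda(v)=[1,1]$. For $i=1$, the
vector $y$ in the preceding proof is $[1,0,1]$, of rank weight $1$. Thus
$\Omega_0=0$.
\end{example}

\section{Universal Error Correction Capability}\label{sect:error}
The proof in \cite{KUM} passes through a discrepancy function, the
distance it induces, and a normality property. As in \cite{SK11,MP}, it
is enough to look at the rank weight of a difference of two codewords.

\begin{theorem}
The scheme is universally $t$-error-$\rho$-erasure-correcting if and only
if $M_{R,1}(\C_1,\C_2)>2t+\rho$.
\end{theorem}
\begin{IEEEproof}
Fix $A$. Two different messages can produce the same $Y$ exactly when
some $x\in\C_1\setminus\C_2$ satisfies $Ax\T=Dz\T-D'z'{}\T$ with
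$D,D'\in\Fq^{N\times t}$ and $z,z'\in\F^t$. Here $[D,-D']$ is an
arbitrary $N\times2t$ matrix over $\Fq$, so by Lemma~\ref{lma:rank} the
condition on $x$ is $\rk(xA\T)\leq2t$.

The $\Fq$-linear map $b\mapsto bx\T$ on $\Fq^n$ has rank $\rk(x)$. Its
restriction to the $\Fq$-row space $U$ of $A$ has rank $\rk(xA\T)$. If
$U$ has codimension at most $\rho$, then
\[
\rk(xA\T)\geq\max\{0,\rk(x)-\rho\}.
\]
Equality holds when $U$ has dimension $n-\rho$ and either contains the
kernel of the map or is contained in it. Such a $U$ exists, and it is the
row space of an $N\times n$ matrix because $N\geq n-\rho$.

Hence decoding is ambiguous for some admissible $A$ if and only if some
$x\in\C_1\setminus\C_2$ has $\rk(x)\leq2t+\rho$. By
Lemma~\ref{lma:rank}, this means $M_{R,1}(\C_1,\C_2)\leq2t+\rho$.
\end{IEEEproof}

\end{document}
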